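\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cov}{\operatorname{cov}(\mathcal{N})}
\newcommand{\Pos}{\operatorname{Pos}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cY}{\mathcal{Y}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}
\title{Closures of quadratic modules in arbitrary algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a quadratic module of a commutative $\R$-algebra $A$, and let $f$ be a bounded element. Schm\"udgen's fibre theorem, in the form given by Cimpri\v c, Marshall and Netzer \cite{CMN}, expresses the closure of $M$ as the intersection of the closures of the modules $M+(f-\lambda)$, provided that $A$ has countable vector space dimension. We prove a fibre theorem for arbitrary algebras. It yields the same formula for all localizations of finitely generated algebras, with no restriction on the denominators, and for all their integral extensions. We also find the exact bound on the dimension: the formula holds in all algebras of dimension at most $\kappa$ if and only if $[0,1]$ cannot be covered by $\kappa$ null sets. It fails for the sums of squares of a principal ideal domain with field of fractions $\R(x,y)$.
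\end{abstract}

\maketitle

Section 1 collects the facts about cones and measures that we need, and recalls the cardinal $\cov$, the least number of Lebesgue null sets that cover $[0,1]$.

In Section 2 we improve both parts of the main theorem of Cimpri\v c, Marshall and Netzer \cite[Theorem 2.8]{CMN}; see Theorem \ref{main}. In the first part, strict inequalities are replaced by weak ones. In the second part, the fibre theorem, the algebra is now arbitrary. The full fibre formula follows as soon as every fibre is dominated by fractions formed from one subalgebra of dimension less than $\cov$.

In Section 3 we verify this condition for several classes of algebras whose dimension may be that of the continuum or larger; see Theorem \ref{cases}. For any localization of a finitely generated algebra, we deduce that the strong moment property can be tested on the fibres; see Theorem \ref{smp}.

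In Section 4 we show that the fibre formula is false without a hypothesis on the algebra. The bound $\cov$ is exact, so for algebras of dimension $\aleph_1$ the formula is independent of ZFC; see Theorem \ref{sharp}. It is not enough to assume that the algebra is a principal ideal domain of transcendence degree two; see Theorem \ref{pid}. Example \ref{two} shows that the first part of Theorem \ref{main} is sharp as well.

\section{Cones and Density Points}

Real vector spaces carry their finest locally convex topology, and $\dim$ means vector space dimension. Let $C$ be a convex cone in $V$, and let $C^\vee$ be the set of linear functionals which are $\ge0$ on $C$. The closure and the sequential closure of $C$ are given by
\begin{align*}
\overline C&=\{v\in V\mid L(v)\ge 0\text{ for all }L\in C^\vee\},\\
C^\ddagger&=\{v\in V\mid \exists\, q\in V\ \forall\,\epsilon>0:\ v+\epsilon q\in C\};
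\end{align*}
see \cite[Section 1]{CMN}. We also use the extension theorem of M.~Riesz: if $W$ is a subspace with $V=W+C$, then any linear functional on $W$ which is $\ge0$ on $C\cap W$ extends to an element of $C^\vee$.

The cardinal $\cov$ satisfies $\aleph_1\le\cov\le 2^{\aleph_0}$. It equals $\aleph_1$ under the continuum hypothesis and $2^{\aleph_0}$ under Martin's axiom. In particular, the statement $\cov>\aleph_1$ is independent of ZFC; see \cite{BJ}.

On $\R^n$ we write $|\cdot|$ for the maximum norm, and $Q_k(\lambda)$ for the half-open dyadic cube of side $2^{-k}$ containing $\lambda$. Fix a nonzero finite Borel measure $\nu$ on $\R^n$. Call $\lambda$ \emph{regular} if $\nu(Q_k(\lambda))\ge 2^{-k(n+1)}$ for all large $k$. For regular $\lambda$, let $\cF_\lambda$ be the family of Borel sets $E$ with
\[
\lim_{k\to\infty}\frac{\nu(E\cap Q_k(\lambda))}{\nu(Q_k(\lambda))}=1.
\]
This family is closed under finite intersections, contains every Borel set of full measure, and does not contain $\emptyset$. A Borel function $F$ is \emph{approximately bounded at} $\lambda$ if $\lambda$ is regular and $\{|F|\le C\}\in\cF_\lambda$ for some real $C$. Changing $F$ on a null set does not affect this property.

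\begin{lemma}\label{measure}\
\begin{enumerate}
\item Almost every point is regular.
\item If $E$ is a Borel set, then $E\in\cF_\lambda$ for almost all $\lambda\in E$. A Borel function which is finite almost everywhere is approximately bounded at almost every point.
\item If $\lambda$ is regular, $F\in L^{n+2}(\nu)$ and $\epsilon>0$, then
\[
\{t\mid |t-\lambda|\,|F(t)|\le\epsilon\}\in\cF_\lambda .
\]
\item A Borel set of positive measure cannot be covered by fewer than $\cov$ sets which are $\nu$-null.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Inside a given dyadic unit cube, the dyadic cubes of side $2^{-k}$ and measure less than $2^{-k(n+1)}$ have total measure at most $2^{-k}$. Apply the Borel--Cantelli lemma.

(2) The first assertion is the martingale convergence theorem for the indicator function of $E$. For the second, apply the first to the sets $\{|F|\le m\}$, $m=1,2,\dots$.

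(3) At a point of $Q_k(\lambda)$ outside the given set we have $|F|>\epsilon2^k$. By Chebyshev's inequality, such points form a set of measure $O(2^{-k(n+2)})$, which is $o(\nu(Q_k(\lambda)))$.

(4) The normalized restriction of $\nu$ to such a set $E$ is the image of Lebesgue measure under a Borel map $[0,1]\to E$, as is every probability measure on a standard Borel space. A cover of $E$ by $\nu$-null sets pulls back to a cover of $[0,1]$ by Lebesgue null sets.
\end{proof}

Note: In (2) the exceptional set depends on the function, while in (3) it does not.

\section{The Fibre Theorem}

We use the terminology of \cite{CMN} and \cite{M}. Throughout, $A$ is a commutative $\R$-algebra with $1$, and $M$ is a \emph{quadratic module} of $A$, that is, $1\in M$, $M+M\subseteq M$, and $a^2M\subseteq M$ for $a\in A$. Then $\overline M$ is a quadratic module too. The smallest quadratic module is the set $\sum A^2$ of sums of squares. We call $M$ \emph{archimedean} if $A=\R+M$.

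A \emph{semiordering} is a quadratic module $Q$ for which $Q\cup-Q=A$ and $Q\cap -Q$ is a prime ideal. The set of semiorderings containing $M$ is $\cY_M$, and $h\ge0$ on $\cY_M$ means that $h$ lies in each of them. By the abstract Positivstellensatz \cite[Theorem 5.3.2]{M}, this holds if and only if $ph-h^{2m}\in M$ for some $p\in\sum A^2$ and some integer $m\ge0$.

We write $\cK_M$ for the set of homomorphisms $A\to\R$ which are $\ge0$ on $M$, and $\Pos(\cK_M)$ for the set of elements which are $\ge0$ on $\cK_M$. By Jacobi's theorem \cite[Theorem 5.4.4]{M}, if $M$ is archimedean and $h\in\Pos(\cK_M)$, then $h+\epsilon\in M$ for all $\epsilon>0$.

A \emph{bounded tuple} is a tuple $f=(f_1,\dots,f_n)$ in $A$, together with a non-empty box $\Lambda=\prod_{i=1}^n[\alpha_i,\beta_i]$, such that $\beta_i-f_i$ and $f_i-\alpha_i$ lie in $\overline M$ for all $i$. For $\lambda\in\R^n$ let $I_\lambda$ be the ideal generated by the elements $f_i-\lambda_i$, and put $M_\lambda:=M+I_\lambda$. The \emph{fibre formula} is the equation
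\begin{equation}\label{F}
\overline M=\bigcap_{\lambda\in\Lambda}\overline{M_\lambda}.
\end{equation}
The inclusion $\subseteq$ is trivial. For a subalgebra $B$ of $A$, put
\[
B_\lambda:=\{a\in A\mid sa\in B+I_\lambda\text{ for some }s\in B\text{ invertible modulo }I_\lambda\}.
\]
This is a subalgebra containing $B+I_\lambda$. It consists of the elements which, in the fibre $A/I_\lambda$, are quotients of two elements of $B$.

\begin{theorem}\label{main}
Let $A$ and $M$ be arbitrary.
\begin{enumerate}
\item Let $f\in A$ and $\alpha<\beta$, and suppose $\alpha\le f\le\beta$ on $\cY_M$. Then $\beta-f,\,f-\alpha\in M^\ddagger$. In fact, there is one $q\in\sum A^2$ such that $r(f)+\epsilon q\in M$ for all $\epsilon>0$ and all polynomials $r$ which are $\ge0$ on $[\alpha,\beta]$.
\item Let $f$ be a bounded tuple and let $B$ be a subalgebra with $\dim B<\cov$. Then
\[
\bigcap_{\lambda\in\Lambda}\overline{M_\lambda\cap B_\lambda}\ \subseteq\ \overline M .
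\]
\item If, in the situation of \textup{(2)}, $A=B_\lambda+\overline M$ for every $\lambda\in\Lambda$, then the fibre formula \eqref{F} holds.
\end{enumerate}
\end{theorem}

In \cite[Theorem 2.8 (1)]{CMN} the conclusion $\beta-f,f-\alpha\in M^\ddagger$ is obtained from $\alpha<f<\beta$ on $\cY_M$. From weak inequalities that paper obtains only membership in $(M^\ddagger)^\ddagger$. The fibre formula goes back to Schm\"udgen \cite{S1}, for finitely generated preorderings of polynomial rings; see also \cite{N}, \cite[Theorem 4.4.1]{M} and \cite{S2}. The version for all quadratic modules in algebras of countable dimension is \cite[Theorem 2.8 (2)]{CMN}, based on \cite{M} and \cite{NT}. It is the case $B=A$, $\dim A\le\aleph_0$ of part (3).

Even for finitely generated $B$, the algebra $B_\lambda/I_\lambda$ may have dimension $2^{\aleph_0}$. So the reader may take $\dim B\le\aleph_0$ throughout, and parts (2) and (3) still go beyond the earlier results.

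\begin{proof}[Proof of Theorem \ref{main} \textup{(1)}]
After an affine substitution, $[\alpha,\beta]=[-1,1]$. Put $h=1-f^2$. Since $2h=(1-f)^2(1+f)+(1+f)^2(1-f)$, we have $h\ge0$ on $\cY_M$. Choose $p\in\sum A^2$ and $m\ge 0$ with $ph-h^{2m}\in M$. Telescoping, as in \cite{S1} and \cite[Lemma 2.9]{CMN}, gives
\[
p-h^{2m}\sum_{i=0}^kf^{2i}=pf^{2k+2}+\sum_{i=0}^kf^{2i}(ph-h^{2m})\in M .
\]
Hence $p-h^{2m}f^{2k}\in M$ for all $k\ge0$.

Given $r$ and $\epsilon$, choose $\delta>0$ with $r+\epsilon>0$ on $[-1-\delta,1+\delta]$. Outside this interval $(1-T^2)^{2m}\ge\delta^{2m}$. So for large $k$ the polynomial
\[
r(T)+\epsilon+\epsilon(1-T^2)^{2m}T^{2k}
\]
is $\ge0$ on $\R$, and is therefore a sum of squares. Substitute $f$ for $T$ and add $\epsilon(p-h^{2m}f^{2k})$. This shows that $q=1+p$ works.
\end{proof}

For the other two parts, fix a bounded tuple and a nonzero $L\in M^\vee$. We begin by representing $L$ through densities on $\Lambda$. This step follows \cite{N} and \cite[Section 4.4]{M}, and needs no countability.

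\begin{lemma}\label{density}
There are a nonzero finite Borel measure $\nu$ on $\Lambda$ and a linear map $\Phi:A\to L^2(\nu)$ such that
\[
L(a)=\int\Phi(a)\,d\nu,\qquad \Phi(1)=1,\qquad\Phi(f_ia)=t_i\,\Phi(a)
\]
for $a\in A$, and $\Phi(a)\ge0$ almost everywhere for $a\in M$. Here $t_1,\dots,t_n$ are the coordinates on $\Lambda$. The functions $N(a):=\Phi(a^2)^{1/2}$ lie in $L^p(\nu)$ for all $p<\infty$. For $a,b\in A$ and $r\in\R[t]$, the following hold almost everywhere:
\begin{gather*}
|\Phi(a)|\le N(a),\qquad N(a+b)\le N(a)+N(b),\qquad N(r(f)a)=|r|\,N(a),\\
N(a)^2\le N(a^2),\qquad N(ab)\le N(a^2)+N(b^2).
\end{gather*}
\end{lemma}

\begin{proof}
The quadratic module $\{r\in\R[t]\mid r(f)\in\overline M\}$ contains all $\beta_i-t_i$ and $t_i-\alpha_i$, so it is archimedean \cite[Corollary 5.2.4]{M}. By Jacobi's theorem, $L(r(f))\ge0$ whenever $r\ge0$ on $\Lambda$. Hence $L(r(f))=\int r\,d\nu$ for some finite Borel measure $\nu$ on $\Lambda$. The Cauchy--Schwarz inequality gives
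\[
L(r(f)a)^2\le L(a^2)\int r^2\,d\nu .
\]
So $\nu\ne0$, and since polynomials are dense in $L^2(\nu)$, there is a unique $\Phi(a)\in L^2(\nu)$ with $L(r(f)a)=\int r\,\Phi(a)\,d\nu$ for all $r$. Linearity and the three identities follow. If $a\in M$, then $\int r^2\Phi(a)\,d\nu\ge0$ for all $r$. Every nonnegative continuous function on $\Lambda$ is a uniform limit of squares of polynomials, so $\Phi(a)\ge0$.

For fixed $a,b$, the inequalities $\Phi((a+cb)^2)\ge0$, $c\in\mathbb Q$, hold outside one null set. Thus $|\Phi(ab)|\le N(a)N(b)$ almost everywhere. Together with the identities, this gives all the listed properties. Finally $N(a)^{2^k}\le N(a^{2^k})\in L^2(\nu)$ for every $k$.
\end{proof}

In countable dimension one can now discard countably many null sets and evaluate $\Phi$ at a remaining point. We may have to deal with continuum many denominators, and their null sets could cover $\Lambda$. The next lemma shows that one null set serves for all denominators in a finite dimensional space. Its proof adapts the chaining argument of Kolmogorov's continuity theorem.

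\begin{lemma}\label{chain}
Let $W$ be a finite dimensional subspace of $A$. There is a $\nu$-null set $Z_W$ with the following property. If $\lambda\in\Lambda\setminus Z_W$, $u\in A$, and $su\in1+I_\lambda$ for some $s\in W$, then $N(u)$ is approximately bounded at $\lambda$.
\end{lemma}

\begin{proof}
Let $e_1,\dots,e_l$ be a basis of $W$, and put $d=l+n$ and $p=2d+2$. Let $S$ be the set of all $\sigma=(c,\mu,u,h)\in\R^l\times\Lambda\times A\times A^n$ such that
\[
\Big(\sum_jc_je_j\Big)u=1+\sum_i(f_i-\mu_i)h_i .
\]
For $\sigma\in S$ put $\tau(\sigma)=(c,\mu)\in\R^d$, and fix a finite nonnegative Borel representative of
\[
F_\sigma:=N(u^2)+\sum_jN(e_j^2u^2)+\sum_iN(h_i^2).
\]
All powers of $F_\sigma$ are integrable.

\smallskip
Claim 1: For $\sigma=(c,\mu,u,h)$ and $\sigma'=(c',\mu',u',h')$ in $S$, and almost all $t$,
\[
N(u-u')(t)\le d\,\big(|c-c'|+|t-\mu|+|t-\mu'|\big)\big(F_\sigma(t)+F_{\sigma'}(t)\big).
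\]

Multiply the equation for $\sigma$ by $u'$ and the equation for $\sigma'$ by $u$, and subtract. The result is
\[
u-u'=\sum_j(c_j'-c_j)(e_ju)u'+\sum_i(f_i-\mu_i)h_iu'-\sum_i(f_i-\mu_i')h_i'u .
\]
By Lemma \ref{density}, each of $N((e_ju)u')$, $N(h_iu')$ and $N(h_i'u)$ is at most $F_\sigma+F_{\sigma'}$. The claim follows from the triangle inequality for $N$.

\smallskip
The set $S$ is the union of the sets
\[
S_m:=\Big\{\sigma\in S\ \Big|\ |\tau(\sigma)|\le m,\ \int F_\sigma^p\,d\nu\le m\Big\},\qquad m=1,2,\dots
\]
Let $k\ge0$. For each dyadic cube of side $2^{-k}$ in $\R^d$ which meets $\tau(S_m)$, choose one $\sigma\in S_m$ with $\tau(\sigma)$ in that cube. The chosen elements form a set $S_{m,k}$ with at most $(2m+1)^d2^{kd}$ elements. Put
\[
G_m:=\sup\{2^{-k/2}F_\sigma\mid k\ge0,\ \sigma\in S_{m,k}\},
\]
with $G_m=0$ if $S_m$ is empty. Then
\[
\int G_m^p\,d\nu\le\sum_{k\ge0}2^{-k(d+1)}(2m+1)^d\,2^{kd}\,m<\infty .
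\]
Let $Z_W$ be the set of points at which some $G_m$ is not approximately bounded. It contains the points which are not regular, and it is null by Lemma \ref{measure}.

\smallskip
Claim 2: If $\sigma=(c,\lambda,u,h)\in S$ and $\lambda\notin Z_W$, then $N(u)$ is approximately bounded at $\lambda$.

\smallskip
Choose $m$ with $\sigma\in S_m$. For each $k\ge0$ choose $\sigma_k\in S_{m,k}$ with $|\tau(\sigma_k)-\tau(\sigma)|\le2^{-k}$, and let $u_k$ be its third component. By the definition of $Z_W$ and Lemma \ref{measure} (3), there is $C\ge1$ such that
\[
E:=\{t\in\Lambda\mid G_m(t)\le C,\ \ |t-\lambda|\le1,\ \ |t-\lambda|\,F_\sigma(t)\le1\}
\]
belongs to $\cF_\lambda$. The estimates below use only countably many instances of Lemma \ref{density} and Claim 1. We remove their exceptional null sets from $E$.

Fix $t\in E$. There is $k\ge0$ with
\[
|t-\lambda|\le2^{-k}\qquad\text{and}\qquad 2^{-k}F_\sigma(t)\le2 .
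\]
Indeed, if $t\ne\lambda$ take the largest $k$ satisfying the first inequality, and if $t=\lambda$ take any large $k$. For all $j$ we have $F_{\sigma_j}(t)\le C2^{j/2}$. So Claim 1 gives
\begin{align*}
N(u_{j+1}-u_j)(t)&\le d\cdot6\cdot2^{-j}\cdot3C2^{j/2}=18dC\,2^{-j/2}\qquad(0\le j<k),\\
N(u-u_k)(t)&\le d\cdot4\cdot2^{-k}\big(F_\sigma(t)+C2^{k/2}\big)\le4d(2+C).
\end{align*}
Also $N(u_0)(t)^2\le F_{\sigma_0}(t)\le C$. Adding up,
\[
N(u)(t)\le C+18dC\sum_{j\ge0}2^{-j/2}+4d(2+C).
\]
This bound is independent of $t\in E$, which proves Claim 2 and the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} \textup{(2)}]
Let $g\notin\overline M$. We must find $\lambda$ with $g\notin\overline{M_\lambda\cap B_\lambda}$. Since $\cov$ is uncountable, we may enlarge $B$ and assume $g\in B$. Choose $L\in M^\vee$ with $L(g)<0$, and let $\nu,\Phi,N$ be as in Lemma \ref{density}. For some $\delta>0$ the set $E=\{\Phi(g)\le-\delta\}$ has positive measure.

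Fix a basis of $B$. It has fewer than $\cov$ finite subsets. By Lemma \ref{measure} there is therefore a regular point $\lambda\in E$ such that
\begin{itemize}
\item $E\in\cF_\lambda$;
\item $N(b)$ is approximately bounded at $\lambda$ for each basis element $b$;
\item $\lambda\notin Z_W$ whenever $W$ is spanned by finitely many basis elements.
\end{itemize}
Let $V$ be the set of $a\in A$ for which $N(a)$ is approximately bounded at $\lambda$. This is a subspace containing $B$. If $a=\sum(f_i-\lambda_i)h_i\in I_\lambda$, then $N(a)\le|t-\lambda|\sum N(h_i)$. So Lemma \ref{measure} (3) shows that
\begin{equation}\label{ideal}
\{N(a)\le\epsilon\}\in\cF_\lambda\qquad\text{for all }a\in I_\lambda,\ \epsilon>0 .
\end{equation}
In particular $I_\lambda\subseteq V$.

Modulo $I_\lambda$, an element of $B_\lambda$ has the form $bu$, where $b,s\in B$ and $su\in1+I_\lambda$. Then $s^2u^2\in1+I_\lambda$, so $u^2\in V$ by Lemma \ref{chain}. Since $N(bu)\le N(b^2)+N(u^2)$, we get $bu\in V$. Thus $B_\lambda\subseteq V$.

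Choose an ultrafilter $\mathcal U$ containing $\cF_\lambda$, and define
\[
\ell(a):=\lim_{\mathcal U}\Phi(a)\qquad(a\in V).
\]
The limit is finite because $|\Phi(a)|\le N(a)$. Since $\mathcal U$ contains all sets of full measure, $\ell$ is well defined, linear, and $\ge0$ on $M\cap V$. It vanishes on $I_\lambda$ by \eqref{ideal}. Hence $\ell\ge0$ on $M_\lambda\cap V=(M\cap V)+I_\lambda$. On the other hand $\ell(g)\le-\delta$, as $E\in\mathcal U$. Any linear extension of $\ell$ to $A$ shows that $g\notin\overline{M_\lambda\cap B_\lambda}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} \textup{(3)}]
Replacing $M$ by $\overline M$ changes neither side of \eqref{F}, so we may assume $A=B_\lambda+M$ for all $\lambda$. Let $g\in\bigcap_\lambda\overline{M_\lambda}$, and enlarge $B$ so that $g\in B$. By Riesz's theorem, a linear functional on $B_\lambda$ which is $\ge0$ on $M_\lambda\cap B_\lambda$ extends to an element of $M_\lambda^\vee$. It is therefore $\ge0$ at $g$. Thus $g\in\overline{M_\lambda\cap B_\lambda}$ for all $\lambda$, and part (2) applies.
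\end{proof}

\begin{cor}\label{always}
For every $A$, $M$ and bounded tuple, $\bigcap_{\lambda\in\Lambda}M_\lambda\subseteq\overline M$. More generally, if $g,q\in A$ and $g+\epsilon q\in M_\lambda$ for all $\epsilon>0$ and all $\lambda\in\Lambda$, then $g\in\overline M$.
\end{cor}

\begin{proof}
Apply Theorem \ref{main} (2) with $B=\R[g,q]$.
\end{proof}

Note: The corollary becomes false if $q$ is allowed to depend on $\lambda$; see Section 4.

\begin{ex}\label{field}
Let $A=\R(z)$, $M=\sum A^2$ and $f=1/(1+z^2)$. Then $f,1-f\in M$, and every $f-\lambda$ is a unit. So $\overline M=A$ by Corollary \ref{always}. This recovers the known fact that $\R(z)$ has no nonzero linear functional which is $\ge 0$ on squares; compare \cite[Section 3]{S2}. Here $M$ is the set of nonnegative rational functions, so $M^\ddagger=M$. Thus $\overline M$ cannot be replaced in Corollary \ref{always} by any iterated sequential closure of $M$.
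\end{ex}

\section{The Fibre Formula in Special Cases}

To pass to integral extensions we need a well-known fact from the theory of partially ordered rings; compare \cite{Br}.

\begin{lemma}\label{integral}
If $A$ is integral over a subalgebra $A'$, then $A=A'+\sum A^2$.
\end{lemma}

\begin{proof}
Write $x\preceq y$ for $y-x\in\sum A^2$. Let $a^k=\sum_{i<k}c_ia^i$ with $c_i\in A'$, and put $w=1+a^2$ and $c=2^k+\sum c_i^2$. By Lagrange's identity, $a^{2k}\preceq(\sum c_i^2)\sum_{i<k}a^{2i}$. Hence $w^k\preceq c\sum_{i<k}a^{2i}\preceq cw^{k-1}$, and so
\[
c^{k-1}(c-w)=(c-w)^2\sum_{i+j=k-2}c^iw^j+(c-w)w^{k-1}\succeq0 .
\]
Therefore $c^k\succeq c^{k-1}w\succeq w\succeq-2a$, that is, $2a\in-c^k+\sum A^2$.
\end{proof}

\begin{theorem}\label{cases}
The fibre formula \eqref{F} holds for all bounded tuples in each of the following cases:
\begin{enumerate}
\item $A$ is integral over a localization $D^{-1}B$, where $\dim B<\cov$ and $D$ is any multiplicative subset of $B$.
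\item $A$ is generated by fewer than $\cov$ elements over a subalgebra $H$ such that $\overline M\cap H$ is archimedean in $H$.
\item $A$ is a domain of transcendence degree at most $1$ over $\R$.
\item $A$ is a localization of a countably generated algebra over $C^\infty([0,1]^d)$.
\end{enumerate}
\end{theorem}

Case (1) includes every localization of a finitely generated algebra. No finiteness assumption is made on $M$. Case (2) with countably many generators is close in spirit to the decomposition of states on algebras with a countable dominating subset in \cite{Ma}.

\begin{proof}
We check the hypothesis of Theorem \ref{main} (3).

(1) Replace $B$ by its image in $A$. Then $B_\lambda\supseteq D^{-1}B$ for all $\lambda$, and Lemma \ref{integral} applies.

(2) Let $B$ be the $\R$-algebra generated by the given elements. Then $A$ is additively generated by the products $hb$ with $h\in H$, $b\in B$. If $k\in\R$ and $k-h^2\in\overline M$, then $2hb+b^2+k=(h+b)^2+(k-h^2)\in\overline M$. So $A=B+\overline M$.

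(3) If all $f_i$ are real numbers, then either $M$ is one of the $M_\lambda$, $\lambda\in\Lambda$, or $\overline M=A$, and \eqref{F} is trivial. Suppose $f_1\notin\R$, and let $a\in A$ and $\lambda\in\Lambda$. There is a nonzero $P\in\R[T,Y]$ with $P(f_1,a)=0$. As $A$ is a domain, we may cancel powers of $T-\lambda_1$ and assume $P(\lambda_1,Y)\ne0$. So $A/I_\lambda$ is integral over $\R$, or zero. By Lemma \ref{integral} we can take $B=\R$.

(4) Let $x_1,\dots,x_d$ be the coordinates on the cube. The functions $2\pm x_j$ are squares, so $(f,x)$ is again a bounded tuple. The fibre formula for $(f,x)$ implies the one for $f$. Modulo any fibre ideal of $(f,x)$, each smooth function is congruent to a constant, by Hadamard's lemma. So if $B$ is generated over $\R$ by the countably many generators, then $B_\lambda=A$ for all fibres of $(f,x)$.
\end{proof}

We turn to the moment problem. As in \cite{CMN}, $M$ has the \emph{strong moment property} (SMP) if $\overline M=\Pos(\cK_M)$. Localizations $D^{-1}\R[\underline x]$ of $\R[\underline x]=\R[x_1,\dots,x_d]$ with arbitrary $D$ are treated in \cite{CMN2}, under the assumption that some denominator grows fast enough. Schm\"udgen \cite[Section 3]{S2} points out that his fibre theorem is not available unless $D$ is finitely generated. When the fibres are essentially rational curves, he obtains representing measures on $\R^d$ by a limit over finitely generated subsets of $D$.

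For $A=D^{-1}\R[\underline x]$, let $Z\subseteq\R^d$ be the union of the zero sets of the elements of $D$. We identify $\cK_M$ with the set of points of $\R^d\setminus Z$ at which all elements of $M$ are $\ge0$. Haviland's theorem takes the following form. Up to its last paragraph, the proof is the usual argument with adapted spaces, as in \cite[Section 3]{S2}.

\begin{prop}\label{haviland}
Let $A=D^{-1}\R[\underline x]$ and $L\in\Pos(\cK_M)^\vee$. There is a finite Borel measure $\mu$ on $\R^d$ such that $\R^d\setminus\cK_M$ is $\mu$-null and $L(a)=\int a\,d\mu$ for all $a\in A$.
\end{prop}

\begin{proof}
We may assume $L\neq0$. Let $X$ be the closure of $\cK_M$ in $\R^d$. By continuity, $\cK_M=X\setminus Z$. By Riesz's theorem, $L$ induces a positive functional, again called $L$, on the space of all functions on $\cK_M$ whose absolute value is dominated by an element of $A$. On $C_c(X)$ it is given by a finite Borel measure $\mu$ on $X$.

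Fix $s\in D$ and put $w=1+\sum x_j^2+s^{-2}$. This is a continuous map $X\to[1,\infty]$, and the sets $\{w\le k\}$ are compact. Approximating $w$ from below in $C_c(X)$ gives $\int w\,d\mu\le L(w)$, so the zero set of $s$ is null. The functions $\eta_k=\min(1,\max(0,2-w/k))$ thus increase to $1$ almost everywhere. For $a\in\R[\underline x,1/s]$ we have $a^2\eta_k\in C_c(X)$ and $0\le a^2-a^2\eta_k\le a^2w/k$ on $\cK_M$. Hence
\[
L(a^2)=\lim_k\int a^2\eta_k\,d\mu=\int a^2\,d\mu .
\]
Such squares span $A$ as $s$ varies, so $\mu$ represents $L$.

It remains to see that $Z$ is null. If $s\in D$ and $s(z)=0$, then $|s|\le C2^{-k}$ on $Q_k(z)$, with $C$ independent of $k\ge0$. So $\mu(Q_k(z))\le(C2^{-k})^{2j}L(s^{-2j})$ for all $j\geq 1$, and $z$ is not regular. Apply Lemma \ref{measure} (1).
\end{proof}

\begin{theorem}\label{smp}
Let $A$ be any localization of a finitely generated algebra, and let $f$ be a bounded tuple. Then $M$ has \textup{(SMP)} if and only if $M_\lambda$ has \textup{(SMP)} for every $\lambda\in\Lambda$.
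\end{theorem}

By Theorem \ref{main} (1), this applies to any $f_1,\dots,f_n$ which are bounded on $\cY_M$.

\begin{proof}
If all $M_\lambda$ have (SMP), then Theorem \ref{cases} (1) gives
\[
\Pos(\cK_M)\subseteq\bigcap_\lambda\Pos(\cK_{M_\lambda})=\bigcap_\lambda\overline{M_\lambda}=\overline M ,
\]
and the opposite inclusion always holds.

Conversely, let $M$ have (SMP). Writing $A$ as a quotient of some $D^{-1}\R[\underline x]$ and taking preimages, we may assume $A=D^{-1}\R[\underline x]$. Each $L\in M_\lambda^\vee$ is $\ge0$ on $\overline M=\Pos(\cK_M)$, so it is given by a measure $\mu$ as in Proposition \ref{haviland}. Since $\int\sum(f_i-\lambda_i)^2\,d\mu=0$, the measure is concentrated on $\cK_{M_\lambda}$. Thus $L\ge0$ on $\Pos(\cK_{M_\lambda})$, as required.
\end{proof}

\section{Failure of the Fibre Formula}

We start with a short example. It shows that smooth functions cannot be replaced by continuous ones in Theorem \ref{cases} (4).

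\begin{ex}
For $\lambda\in[0,1]$ let $s_\lambda(t)=1/(1-\log|t-\lambda|)$, with $s_\lambda(\lambda)=0$. Let $A$ be obtained from $C[0,1]$ by inverting all $s_\lambda$. Take $M=\sum A^2$, $f=t$ and $\Lambda=[0,1]$. All elements of $A$ are Lebesgue integrable, so $-1\notin\overline M$. For $\epsilon>0$ and large $c$, the function $\epsilon-s_\lambda+c(t-\lambda)^2$ is nonnegative, hence a square. Multiplying by the square $1/s_\lambda$ gives $-1+\epsilon/s_\lambda\in M_\lambda$. So $-1\in M_\lambda^\ddagger$ for every $\lambda\in\Lambda$.
\end{ex}

A more economical construction gives the exact bound. It takes place inside the algebra $L^\omega=\bigcap_{p<\infty}L^p[0,1]$ of Arens \cite{Ar}, the classical example of an algebra with positive functionals but no characters.

\begin{theorem}\label{sharp}
For a cardinal $\kappa$, the following are equivalent:
\begin{enumerate}
\item $\kappa<\cov$.
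\item The fibre formula holds for all $A$ with $\dim A\le\kappa$, all $M$ and all bounded tuples.
\item If $\dim A\le\kappa$, $M=\sum A^2$, $f\in A$ with $f,1-f\in M$, and $-1\in M_\lambda^\ddagger$ for all $\lambda\in[0,1]$, then $-1\in\overline M$.
\end{enumerate}
In particular, \textup{(2)} is false for $\kappa=2^{\aleph_0}$ and independent of ZFC for $\kappa=\aleph_1$.
\end{theorem}

\begin{proof}
(1) $\Rightarrow$ (2) is Theorem \ref{main} (3) with $B=A$, and (2) $\Rightarrow$ (3) is clear. It remains to construct a counterexample to (3) of dimension at most $\cov$.

Cover $[0,1]$ by null sets $Z_i$, $i<\cov$. Choose open sets $U_{i,k}\supseteq Z_i$ of measure at most $2^{-k}$, and let $h_i$ be the sum over $k\ge1$ of their indicator functions. Then $\|h_i\|_p\le\sum_k2^{-k/p}$ for $p\ge1$, so $h_i\in L^\omega$. Let $A$ be the subalgebra of $L^\omega$ generated by $\sqrt t$, $\sqrt{1-t}$, the $h_i$, and all functions
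\[
\sqrt{h_i-m+c(t-\rho)^2}\qquad(m,c,\rho\in\mathbb Q)
\]
whose radicand is $\ge0$ almost everywhere. Then $\dim A\le\cov$. With $f=t$ we have $f,1-f\in M$, and integration over $[0,1]$ shows that $-1\notin\overline M$.

Let $\lambda\in Z_i$ and let $m\ge2$ be an integer. There is $\delta>0$ such that $h_i(t)\ge m$ for $|t-\lambda|<2\delta$. Choose a rational $c\ge m/\delta^2$, and then a rational $\rho$ with $|\rho-\lambda|<\delta$ and $c(\rho-\lambda)^2\le1$. The function $h_i-m+c(t-\rho)^2$ is nonnegative on $[0,1]$, so it lies in $M$. Reducing modulo $t-\lambda$, we get $h_i-(m-1)\in M_\lambda$. Dividing by $m-1$ and letting $m\to\infty$ gives $-1\in M_\lambda^\ddagger$.
\end{proof}

Note: Taking preimages under a surjection onto this algebra, we see that the fibre formula holds for all quadratic modules and bounded tuples of the polynomial ring in $\kappa$ variables if and only if $\kappa<\cov$.

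In view of Theorem \ref{cases} (1) and (3), one might still expect the formula for noetherian algebras, or for algebras of rational functions. Both expectations are wrong. The ring below arises by blowing up infinitely many points of the plane, a device familiar from examples such as those in \cite{ES}. We place the points so that the new coordinates have only logarithmic singularities.

\begin{theorem}\label{pid}
There is a principal ideal domain $A$ with
\[
\R\big[x,y,\tfrac1{1+x^2}\big]\subseteq A\subseteq\R(x,y)
\]
such that $M=\sum A^2$ satisfies $-1\notin\overline M$, while $\overline{M+I}=A$ for every nonzero ideal $I$. So the fibre formula fails for every bounded $f\in A\setminus\R$, for instance for $f=1/(1+x^2)$.
\end{theorem}

\begin{proof}
Let $\Gamma\subseteq\R^2$ be the compact set of all points
\[
\Big(\sum_{k\ge1}\epsilon_k4^{-k},\ \sum_{k\ge1}\epsilon_k\,k\,4^{-k}\Big),\qquad\epsilon_k\in\{0,1\}.
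\]
The first coordinate determines the digits $\epsilon_k$. Let $\mu$ be the probability measure on $\Gamma$ for which the digits are independent and uniformly distributed. For $P\in\Gamma$ let $v_P$ be the valuation of $\R(x,y)$ given by the order of vanishing at $P$. Define
\[
A:=\{a\in\R(x,y)\mid v_P(a)\ge0\text{ for all }P\in\Gamma\}.
\]

Fix $P\in\Gamma$, and put $X_P=x-x(P)$, $Y_P=y-y(P)$ and $z_P=Y_P/X_P$. Let $\Gamma_k(P)$ be the set of points of $\Gamma$ whose digits first differ from those of $P$ at place $k$. It has measure $2^{-k}$. We have
\[
\sum_{j>k}4^{-j}=\tfrac13\,4^{-k},\qquad\sum_{j>k}j4^{-j}=\big(\tfrac k3+\tfrac49\big)4^{-k}\le\tfrac79\,k\,4^{-k}.
\]
So on $\Gamma_k(P)$,
\begin{equation}\label{slope}
\tfrac23\,4^{-k}\le|X_P|\le\tfrac43\,4^{-k},\qquad \tfrac16\,k\le|z_P|\le3k .
\end{equation}

\smallskip
Claim 1: Let $0\ne p\in\R[x,y]$ and $m=v_P(p)$. There are $c,C>0$ such that $c\le|p|/|X_P|^m\le Ck^m$ on $\Gamma_k(P)$ for all large $k$.

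\smallskip
The Taylor expansion at $P$ gives $p/X_P^m=p_0(z_P)+X_P\,p_1(X_P,z_P)$, with polynomials $p_0,p_1$ such that $p_0\ne0$ and $\deg p_0\le m$. By \eqref{slope}, the second term tends to $0$ uniformly on $\Gamma_k(P)$ as $k\to\infty$. The first is $O(k^m)$, and it stays away from $0$ because $|z_P|\to\infty$. This proves the claim.

\smallskip
In particular, the zeros of $p$ on $\Gamma$ have no accumulation point, so they are finite in number. Every rational function is thus defined $\mu$-almost everywhere. If $a\in A$, then Claim 1, applied to its numerator and denominator, bounds $|a|$ on $\Gamma_k(P)$ by a fixed polynomial in $k$, for large $k$. So $a$ is integrable near each $P\in\Gamma$, and hence on $\Gamma$. The functional $a\mapsto\int a\,d\mu$ shows that $-1\notin\overline M$.

\smallskip
Claim 2: $A$ is a principal ideal domain whose prime elements, up to units, are the $X_P$. Each residue field $A/(X_P)$ contains a copy of $\R(z)$.

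\smallskip
We have $v_P(X_P)=1$ and $v_Q(X_P)=0$ for $Q\in\Gamma\setminus\{P\}$. For $0\ne a\in A$, only finitely many $v_P(a)$ are nonzero. So $a$ is a unit times $\prod_PX_P^{v_P(a)}$, and $A$ is factorial with prime elements $X_P$. These are pairwise comaximal, because their differences are nonzero constants. Hence any two elements generate the same ideal as their greatest common divisor, and a factorial domain with this property is a principal ideal domain. Finally, $z_P\in A$, and $v_P(r(z_P))=0$ for every nonzero real polynomial $r$. So the residue of $z_P$ is transcendental over $\R$. This proves the claim.

\smallskip
Now let $I$ be a nonzero proper ideal and let $\ell\in(M+I)^\vee$. Then $\ell$ vanishes on $I$. By repeated use of $\ell(a)^2\le\ell(1)\ell(a^2)$, it vanishes on $\sqrt I$. By Claim 2, $A/\sqrt I$ is a finite product of fields containing $\R(z)$, so it contains $\R(z)$ diagonally. Example \ref{field} gives $\ell(1)=0$, and so $\ell=0$. Thus $\overline{M+I}=A$.
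\end{proof}

So in Theorem \ref{cases} (1) integral extensions cannot be replaced by algebraic ones, and in Theorem \ref{cases} (3) the bound $1$ cannot be raised. The ring $A$ has no homomorphism to $\R$, although it has a nonzero positive functional. Hence the question of \cite{S3}, whether positive functionals must vanish on the common kernel of all characters, has a negative answer even for principal ideal domains.

Finally we return to Theorem \ref{main} (1). Suppose only that $\alpha-\epsilon\le f\le\beta+\epsilon$ on $\cY_M$ for every $\epsilon>0$. It is observed in \cite{CMN} that then $\beta-f,f-\alpha\in(M^\ddagger)^\ddagger$. Under this weaker hypothesis the second sequential closure is really needed.

\begin{ex}\label{two}
Let $A=\R[x,y_1,y_2,\dots]$, and let $M$ be generated by the elements $g_k=(1-k^2x^2)y_k^2-1$, $k\ge1$. No $Q\in\cY_M$ contains $k^2x^2-1$, since it would then contain $-1$. So $Q$ contains $1-k^2x^2$, and also $2(1\pm kx)=(1\pm kx)^2+(1-k^2x^2)$. Thus $-\epsilon\le x\le\epsilon$ on $\cY_M$ for all $\epsilon>0$. We show that $x\notin M^\ddagger$.

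Let $M^{(k)}$ be the quadratic module of $A_k=\R[x,y_1,\dots,y_k]$ generated by $g_1,\dots,g_k$. Suppose $\sigma_0+\sum_{i=1}^k\sigma_ig_i\in A_{k-1}$, with $\sigma_i\in\sum A_k^2$. The leading coefficients of the nonzero summands with respect to $y_k$ are $\ge0$ on the open set where $|x|<1/(2k)$ and $y_1,\dots,y_{k-1}>2$. So they cannot cancel, and no summand involves $y_k$. This gives $M^{(k)}\cap A_{k-1}=M^{(k-1)}$, and hence $M\cap A_k=M^{(k)}$ for all $k$.

If $q\in A_k$, $k\ge1$, and $x+\epsilon q\in M$ for all $\epsilon>0$, then these elements lie in $M^{(k)}$. They are therefore $\ge0$ at the point $x=-1/(2k)$, $y_1=\dots=y_k=2$. This is impossible for small $\epsilon$.
\end{ex}

\end{document}
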